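# Staffing when Servers are Strategic: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gopalakrishnan, Doroudi, Ward, and Wierman studied an $M/M/N$ queue in which each server selects her own speed, weighing idle time against effort. Their main theorem says that, among staffing policies that admit a symmetric equilibrium, the asymptotically cheapest one employs $\lambda/a^\star+o(\lambda)$ servers, where $\lambda$ is the arrival rate and $a^\star$ depends only on the effort cost.

We give a short, self-contained proof. Equilibrium is verified by factoring a cubic polynomial, and the first order condition is solved by treating the arrival rate as a function of the utilization. The proof does not need the original assumption on the third derivative of the effort cost. It also identifies exactly which $o(\lambda)$ terms are allowed, a point on which the original statement needs a qualification. With one further estimate, it determines the optimal staffing level to within one server.

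*Subject classifications:* Queues: limit theorems; Games/group decisions: noncooperative.

## 1. Introduction.

When the servers in a queue are people, the size of the workforce affects how fast each of them works. Gopalakrishnan, Doroudi, Ward, and Wierman [5] modeled this as a game among the servers of an $M/M/N$ queue. They found that square-root staffing, which is optimal when service rates are fixed [2], must give way to a rule that leaves every server idle for a nonvanishing fraction of the time. The precise result is their Theorem 8, which we call the *staffing theorem*. (Our numbering of [5] follows the arXiv version.)

Its proof has two long parts. The first shows that a solution of the first order condition is a global best response, although idle time need not be concave in a server's own rate. This uses an explicit formula for the idle time, explicit formulas for two derivatives, a sign analysis of the third, and a case analysis of the utility [5, Theorems 1–4 and Lemma 1]. The second part decides when the first order condition has a solution. This uses convexity of the Erlang C formula and a perturbation analysis of two curves that are tangent at the optimum [5, Theorem 7]. *Our aim is to replace each part by an argument of a few lines.*

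### 1.1. Contributions of this paper.

The whole proof of the staffing theorem consists of Lemmas 1 and 2, Proposition 1, and Theorem 2. Beyond calculus, it uses only textbook facts about Markov chains and the ordinary $M/M/N$ queue. The other results are by-products.

*Verifying Equilibrium (Section 3):* The idle time of a deviating server is a ratio of two quadratics, whose coefficients we never need to compute. After clearing the denominator, the gap between this function and a tangent line is a cubic with a double root. One evaluation at zero locates the third root and shows that the tangent lies above the graph (Lemma 2). Hence the first order condition suffices for any convex effort cost. A similar argument recovers the equilibrium characterization of [5] for finite systems (Theorem 1).

*Optimal Staffing (Section 4):* In terms of the utilization $u$, the first order condition reads $\lambda/N=G_N(u)$, where $G_N$ is continuous and does not depend on $\lambda$. The intermediate value theorem then gives an exact threshold for the existence of an equilibrium (Proposition 1), and tangency needs no special treatment. The staffing theorem follows (Theorem 2). We also show that, for large $\lambda$, the optimal staffing level is $\lfloor\lambda/a^\star\rfloor$ or $\lceil\lambda/a^\star\rceil$ (Theorem 3).

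As printed, the staffing theorem asserts that *every* policy $\lambda/a^\star+o(\lambda)$ admits an equilibrium. This cannot hold literally, as [5, Theorem 7(ii)(b)] and Example 1 below show. We give a necessary and sufficient condition for such a policy to admit an equilibrium, and we prove all conclusions of the theorem for every policy that meets it.

### 1.2. Related work.

The model, the first order condition, and the constant $a^\star$ are from [5]. The inequality that ends our proof of Lemma 2 also appears, in an equivalent form, in the proof of Lemma 1 of [5]. There it is reached through the finite-system characterization and a tangent bound on the effort cost.

The steady state of the heterogeneous queue under Random routing is due to Gumbel [6]. Its extension to all idle-time-order-based policies is in [4] and [5, Theorem 9], and Haji and Ross [7] obtained a related result for loss systems. For completeness we repeat the short balance argument of [4, 5], for which we claim no novelty.

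Later work has developed the model in several directions. Zhan and Ward [8] study payments and a trade-off between speed and quality. Armony, Roels, and Song [1] study equilibrium existence in a capacity choice game. Zhong, Gopalakrishnan, and Ward [9] treat finite buffers and payments. Büke, dos Reis, and Platonov [3] use measure-valued limits to handle heterogeneous servers and nonlinear values of idleness. We are not aware of a later simplification of the proof in [5], so that proof is our point of comparison.

## 2. The server game.

Customers arrive in a Poisson stream of rate $\lambda$ and wait in one first-in-first-out queue for $N$ servers. Server $i$ chooses a rate $\mu_i>\lambda/N$, and her service times are exponential with that rate.

Routing is *idle-time-order-based*. The idle servers are listed in the order in which they became idle. An arrival that finds a nonempty set $S$ of idle servers goes to the $j$th one on the list with a prescribed probability $p^S(j)$. Random routing and Longest Idle Server First are examples.

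The utility of server $i$ is her steady state probability of being idle, minus an effort cost $c(\mu_i)$. We assume that $c$ is differentiable, convex, and strictly increasing on $(0,\infty)$. Thus $c'$ is positive, continuous, and nondecreasing. The further assumption $c'''\ge0$ of [5] is imposed only where stated. An *equilibrium* is a rate $\mu>\lambda/N$ that maximizes a server's utility over $(\lambda/N,\infty)$ when all the others work at rate $\mu$.

When all servers work at rate $\mu$, the utilization is $u=\lambda/(N\mu)\in(0,1)$. The probability $E_N(u)$ that all servers are busy, and the mean waiting time $\overline W$, are given by Erlang's formulas:

$$
\frac1{E_N(u)}=1+(1-u)\sum_{k=1}^{N}\prod_{j=0}^{k-1}\frac{N-j}{Nu},
\qquad
\lambda\overline W=\frac{u\,E_N(u)}{1-u}. \tag{1}
$$

With $E_N(0)=0$ and $E_N(1)=1$, the function $E_N:[0,1]\to[0,1]$ is continuous.

## 3. Equilibria of the $M/M/N$ queue.

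Fix $\mu>\lambda/N$, and put $u=\lambda/(N\mu)$ and $\delta=(N-1)\mu-\lambda$. Let server 1 work at rate $x>\max(0,-\delta)$ while the others work at rate $\mu$. Write $I(x)$ for her idle probability and $U(x)=I(x)-c(x)$ for her utility.

### 3.1. The idle time of a deviating server.

We need only the algebraic form of $I$, together with its value and slope at $\mu$.

**Lemma 1.** *There are constants $\alpha,\beta>0$, not depending on $x$, such that*

$$
I(x)=\frac{\alpha x(x+\delta)}{Q(x)},\qquad Q(x)=(\alpha x+\beta)(x+\delta)+\lambda. \tag{2}
$$

*Moreover,*

$$
I(\mu)=1-u,\qquad \mu I'(\mu)=u\Big(1-u+\frac{E_N(u)}N\Big). \tag{3}
$$

Every equilibrium therefore satisfies the first order condition

$$
\mu c'(\mu)=u\Big(1-u+\frac{E_N(u)}N\Big). \tag{4}
$$

### 3.2. Sufficiency of the first order condition.

To prove a converse, it is enough that the graph of $I$ lie below one particular tangent line.

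**Lemma 2.** *Suppose $N(1-u)^2\ge1$. Then*

$$
I(x)\le I(\mu)+I'(\mu)(x-\mu)\quad\text{for all }x>0.
$$

*Consequently, $\mu$ is an equilibrium if it satisfies (4).*

This is all that the staffing analysis requires. The form (2) also gives a short proof of [5, Theorem 4], which we record but do not use.

**Theorem 1.** *Suppose $N\ge2$ and $c'''\ge0$. Then $\mu>\lambda/N$ is an equilibrium if and only if it satisfies (4) and $U(\lambda/N)\le U(\mu)$. This inequality is equivalent to*

$$
c(\mu)\le c\Big(\frac\lambda N\Big)+\frac{(1-u)h}{1+h},\qquad\text{where } h=1-u+\frac{E_N(u)}{N-1}.
$$

## 4. Optimal staffing.

### 4.1. Preliminaries.

Whenever $(N,\lambda)$ admits an equilibrium, select one, and let $\overline W^\star$ be its mean waiting time. The selection is arbitrary; [5] takes the largest equilibrium. Given unit costs $c_S,\overline w>0$, the manager pays

$$
C^{\star,\lambda}(N)=c_SN+\overline w\,\lambda\overline W^\star .
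$$

Following [5], a staffing policy $N^\lambda$ is *admissible* if it has an equilibrium for all large $\lambda$, and these equilibria can be chosen to stay bounded as $\lambda\to\infty$.

Let $N^{opt,\lambda}$ minimize $C^{\star,\lambda}(N)$ over all $N$ that admit an equilibrium. Proposition 1 below shows that such $N$ exist and that boundedness is automatic. The minimum is attained because $C^{\star,\lambda}(N)\ge c_SN$, so $N^{opt,\lambda}$ is the best admissible policy. An admissible policy is *asymptotically optimal* if $C^{\star,\lambda}(N^\lambda)/C^{\star,\lambda}(N^{opt,\lambda})\to1$.

The constant $a^\star$ is the supremum of those $a>0$ for which

$$
a(\mu-a)=\mu^3c'(\mu) \tag{5}
$$

has a solution $\mu>0$.

### 4.2. A threshold for equilibrium existence.

Let $\phi(\mu)=\mu c'(\mu)$, with $\phi(0)=0$. This is a continuous increasing bijection of $[0,\infty)$ onto itself. Denote its inverse by $\psi$, and define two continuous functions on $[0,1]$:

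$$
G(u)=u\,\psi\big(u(1-u)\big),\qquad
G_N(u)=u\,\psi\Big(u\Big(1-u+\frac{E_N(u)}N\Big)\Big)\ \ge\ G(u).
$$

Any solution of (5) has $\mu>a$, and the substitution $u=a/\mu$ turns (5) into $a=G(u)$. Hence

$$
a^\star=\max_{[0,1]}G\in(0,\infty).
$$

In the same way, for $u\in(0,1)$, the rate $\mu=\lambda/(Nu)$ satisfies (4) if and only if

$$
\lambda/N=G_N(u). \tag{6}
$$

Set $\Lambda_N=N\max_{[0,1]}G_N$ and $\kappa=\phi(a^\star)$. Since $a^\star\le\psi(1/4)$, we have $0<\kappa\le1/4$.

**Proposition 1.** *The following hold for all $\lambda>0$ and $N\ge1$.*

*(i) Every solution of (4) has $\mu\le\psi(2)$ and $1-u\ge\phi(\lambda/N)-1/N$.*

*(ii) If an equilibrium exists, then $\lambda\le\Lambda_N$. The converse holds when $N\ge4/\kappa^2$.*

*(iii) $a^\star N\le\Lambda_N\le a^\star N+1/c'(a^\star)$.*

By (i), any admissible policy with $N^\lambda=O(\lambda)$ keeps the utilization bounded away from one. This is the quality-driven behavior found in [5].

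### 4.3. The staffing theorem.

**Theorem 2.** *Let $N^\lambda=\lambda/a^\star+o(\lambda)$.*

*(i) The policy $N^\lambda$ is admissible if and only if $\lambda\le\Lambda_{N^\lambda}$ for all large $\lambda$. In particular, it is admissible if $N^\lambda\ge\lambda/a^\star$ for all large $\lambda$.*

*(ii) If it is admissible, then it is asymptotically optimal, and*

$$
\lim_{\lambda\to\infty}\frac{C^{\star,\lambda}(N^\lambda)}\lambda
=\lim_{\lambda\to\infty}\frac{C^{\star,\lambda}(N^{opt,\lambda})}\lambda
=\frac{c_S}{a^\star}.
$$

*These conclusions hold for every idle-time-order-based routing policy and every selection of equilibria.*

**Example 1 (Power costs).** Let $c(\mu)=c_E\mu^p$ with $c_E>0$ and $p\ge1$. Then $G(u)^p=u^{p+1}(1-u)/(c_Ep)$, which is largest at $u=(p+1)/(p+2)$. Thus

$$
a^\star=\frac{p+1}{p+2}\left(\frac{p+1}{c_E\,p\,(p+2)^2}\right)^{1/p},
$$

in agreement with [5, Lemma 3]. For $c(\mu)=\mu$ we get $a^\star=4/27$ and $\Lambda_N\le4N/27+1$. So $\lceil27\lambda/4\rceil$ servers are asymptotically optimal, while $\lfloor27\lambda/4\rfloor-7$ servers have no equilibrium. The condition in Theorem 2(i) therefore cannot be dropped.

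### 4.4. Staffing to within one server.

So far we have needed only that $E_N$ is continuous and takes values in $[0,1]$. An elementary bound on $E_N$ gives more.

**Theorem 3.** *Let $K=8/(\kappa^2c'(a^\star))$. For all large $\lambda$, $N^{opt,\lambda}$ is the smallest staffing level that admits an equilibrium, and*

$$
\Big\lceil\frac\lambda{a^\star}-\frac K\lambda\Big\rceil\le N^{opt,\lambda}\le\Big\lceil\frac\lambda{a^\star}\Big\rceil .
$$

We can also recover [5, Theorem 7], with its margin of three servers reduced to any $\epsilon>0$.

**Corollary 1.** *Fix $a,\epsilon>0$, and let $N^\lambda=\lambda/a+o(\lambda)$. The following hold for all large $\lambda$.*

*(i) Every solution of (4) is an equilibrium and lies within $\epsilon$ of a solution of (5).*

*(ii) If $N^\lambda\ge\lambda/a^\star$, as happens when $a<a^\star$, then (4) has at least two solutions.*

*(iii) If $N^\lambda\le\lambda/a^\star-\epsilon$, then (4) has no solution.*

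The two cases in [5, Theorem 7] are that (5) has two solutions, or exactly one. When $c'''\ge0$, these are the cases $a<a^\star$ and $a=a^\star$. Indeed, if $a<a^\star$, then $G$ takes the value $a$ on both sides of a maximizer. Conversely, $\mu^3c'(\mu)$ is strictly convex, so between two solutions of (5) we have $G(a/\mu)>a$, and hence $a<a^\star$.

## 5. Concluding remarks.

The staffing theorem rests on two features of the model. A deviating server's idle time is a ratio of quadratics, and the first order condition expresses the arrival rate as a continuous function of the utilization. The maximum of that function is the largest arrival rate that a large workforce can sustain in equilibrium, and it differs from $a^\star N$ by a bounded amount.

The first feature depends on the product form of the steady state and on the geometric tail of the queue. Rate-based routing generally destroys the product form, and a finite buffer truncates the tail. Those models would need a substitute for Lemma 2.

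---

# Technical Appendix

## PROOFS FROM SECTION 3

### Proof of Lemma 1.

We first recall the steady state [4, 5]. Let the rates be $\mu_1,\dots,\mu_N$, with sum $M>\lambda$. A state is either an ordered list $s$ of idle servers or, when all servers are busy, the number $m\ge0$ of waiting customers. The empty list is identified with $m=0$. Assign the weights

$$
w(s)=\prod_{i\in s}\frac{\mu_i}\lambda,\qquad w(m)=\Big(\frac\lambda M\Big)^m .
$$

They satisfy the balance equations, for three reasons.

- Let $s$ list the set $S$, and let $i\notin S$. Inserting $i$ at position $j$ gives a list of weight $w(s)\mu_i/\lambda$, which moves to $s$ at rate $\lambda p^{S\cup\{i\}}(j)$. Summed over $j$, this flow is $\mu_iw(s)$, which equals the flow out of $s$ due to completions by $i$.
- If $s$ is nonempty with last entry $i$, the flow into $s$ due to completions is $\mu_i\cdot w(s)\lambda/\mu_i=\lambda w(s)$. This equals the flow out of $s$ due to arrivals.
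- The remaining transitions balance because $\lambda w(m)=Mw(m+1)$.

The chain is irreducible with bounded rates, and the weights are summable. So the normalized weights are its steady state probabilities.

Now let $\mu_1=x$, and let the other rates be $\mu$. The lists containing server 1 have total weight $\alpha x$, and the other lists (including the empty one) have total weight $\beta$, where $\alpha,\beta>0$ do not depend on $x$. The states $m\ge1$ have total weight $\lambda/(x+\delta)$. Hence

$$
I(x)=\frac{\alpha x}{Z(x)},\qquad Z(x)=\alpha x+\beta+\frac\lambda{x+\delta},
$$

which is (2).

At $x=\mu$ the weights are symmetric in the servers and the throughput is $\lambda$, so $I(\mu)=1-u$. The states $m\ge0$ then have total weight $1/(1-u)$, so $1/Z(\mu)=(1-u)E_N(u)$. Since $\mu+\delta=N\mu(1-u)$, logarithmic differentiation gives

$$
\frac{\mu I'(\mu)}{I(\mu)}=1-I(\mu)+\frac{\lambda\mu}{(\mu+\delta)^2Z(\mu)}=u+\frac{uE_N(u)}{N(1-u)} .
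$$

Multiplying by $1-u$ gives (3). ∎

### Proof of Lemma 2.

The hypothesis gives $\delta=\mu\big(N(1-u)-1\big)>0$, so $Q>0$ on $[0,\infty)$. Let $T(x)=I(\mu)+I'(\mu)(x-\mu)$. By (2), $Q\cdot(T-I)$ is a cubic polynomial with leading coefficient $k=\alpha I'(\mu)>0$, and it vanishes to second order at $\mu$. So, for some real $r$,

$$
Q(x)T(x)-\alpha x(x+\delta)=k(x-\mu)^2(x+r).
$$

Setting $x=0$ shows that $r$ has the sign of $T(0)$. By (3),

$$
T(0)=(1-u)^2-\frac{uE_N(u)}N\ge(1-u)^2-\frac1N\ge0 .
$$

Thus $r\ge0$, and $I\le T$ on $(0,\infty)$.

If (4) holds, then $I'(\mu)=c'(\mu)$. By convexity of $c$, for every $x>0$,

$$
I(x)-I(\mu)\le c'(\mu)(x-\mu)\le c(x)-c(\mu).
$$

Hence $\mu$ is an equilibrium. ∎

### Proof of Theorem 1.

Let $b=\lambda/N=u\mu$. Since $b+\delta=(N-1)\mu(1-u)>0$, the functions $Q$, $Q'$, and $Q''$ are positive on $[b,\infty)$. Necessity follows from Lemma 1 and the continuity of $U$ at $b$.

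For sufficiency, let $f(x)=Q(x)\big(U(x)-U(\mu)\big)$. By (2), $f$ is a polynomial of degree at most two, minus $Qc$. So on $[b,\infty)$,

$$
f'''=-(Qc'''+3Q'c''+3Q''c')\le0 .
$$

By (4), $f(\mu)=f'(\mu)=0$, and Taylor's formula gives

$$
f(x)=(x-\mu)^2\int_0^1(1-t)\,f''\big(\mu+t(x-\mu)\big)\,dt .
$$

The integral is nonincreasing in $x$. It is nonpositive at $x=b$, because $U(b)\le U(\mu)$. Hence $f\le0$ on $[b,\infty)$, and $\mu$ is an equilibrium.

Finally, the identities $\alpha\mu/Z(\mu)=1-u$ and $1/Z(\mu)=(1-u)E_N(u)$ from the proof of Lemma 1 give

$$
\frac{Z(b)}{Z(\mu)}=1-(1-u)^2+\frac{uE_N(u)}{N-1}=u(1+h).
$$

So $I(b)=(1-u)/(1+h)$, which yields the stated form of the inequality. ∎

## PROOFS FROM SECTION 4

### Proof of Proposition 1.

Since $u\le1$ and $E_N\le1$, we have $G_N(u)\le\psi(1-u+1/N)$. Equivalently,

$$
1-u\ge\phi\big(G_N(u)\big)-\frac1N\qquad\text{for }0\le u\le1. \tag{7}
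$$

Let $v$ maximize $G_N$. Then $G_N(v)\ge a^\star$, because $G_N\ge G$.

**Proof of (i):** The right side of (4) is at most 2, so $\mu\le\psi(2)$. The other bound follows from (6) and (7).

**Proof of (ii):** An equilibrium satisfies (6), so $\lambda\le\Lambda_N$. Conversely, suppose that $\lambda\le\Lambda_N$ and $N\ge4/\kappa^2$. Since $G_N(0)=0<\lambda/N\le G_N(v)$, some $u\in(0,v]$ satisfies (6). By (7),

$$
1-u\ge1-v\ge\kappa-\frac1N\ge\frac\kappa2. \tag{8}
$$

So $N(1-u)^2\ge1$, and $\mu=\lambda/(Nu)$ is an equilibrium by Lemma 2.

**Proof of (iii):** The lower bound is $G_N(v)\ge a^\star$. For the upper bound, write $G_N(v)=vy$ and $G(v)=vz$. Then $y\ge z$, $y\ge a^\star$, and $vz\le a^\star$. Since $c'$ is nondecreasing,

$$
\frac{vE_N(v)}N=\phi(y)-\phi(z)\ge(y-z)c'(y)\ge(y-z)c'(a^\star).
$$

Therefore

$$
\Lambda_N-a^\star N\le Nv(y-z)\le\frac{E_N(v)}{c'(a^\star)}\le\frac1{c'(a^\star)}. \tag{9}
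$$

This completes the proof. ∎

### Proof of Theorem 2.

Since $N^\lambda\to\infty$, part (i) is immediate from Proposition 1.

For part (ii), note that $\phi(\lambda/N^\lambda)\to\kappa$. By Proposition 1(i), for large $\lambda$ every equilibrium under $N^\lambda$ has $1-u\ge\kappa/2$, and so $\lambda\overline W^\star\le2/\kappa$ by (1). By Proposition 1(ii) and (iii), every $N$ that admits an equilibrium has $a^\star N\ge\lambda-1/c'(a^\star)$. Hence, for large $\lambda$,

$$
\frac{c_S}{a^\star}\Big(\lambda-\frac1{c'(a^\star)}\Big)
\le C^{\star,\lambda}(N^{opt,\lambda})
\le C^{\star,\lambda}(N^\lambda)
\le c_SN^\lambda+\frac{2\overline w}\kappa .
$$

After division by $\lambda$, both ends tend to $c_S/a^\star>0$. ∎

### Proof of Theorem 3.

Each of the first $\lceil N(1-u)\rceil$ products in (1) is at least one. So

$$
E_N(u)\le\frac1{1+N(1-u)^2}. \tag{10}
$$

Let $n$ be the smallest staffing level that admits an equilibrium. By Proposition 1, for large $\lambda$,

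$$
\frac\lambda{a^\star}-\frac1{a^\star c'(a^\star)}\le n\le\Big\lceil\frac\lambda{a^\star}\Big\rceil .
$$

In particular, $n\ge4/\kappa^2$ and $n\ge\lambda/(2a^\star)$ for large $\lambda$. Applying (8), (9), and (10) with $N=n$ gives

$$
\lambda\le\Lambda_n\le a^\star n+\frac4{\kappa^2c'(a^\star)\,n}\le a^\star\Big(n+\frac K\lambda\Big).
$$

So $n$ satisfies the stated bounds.

Since $\lambda/n\to a^\star$, Proposition 1(i) shows that every equilibrium with $n$ servers has $1-u\ge\kappa/2$ for large $\lambda$. By (1) and (10), its waiting cost is $O(1/\lambda)$, which is eventually less than the cost $c_S$ of one more server. Hence $N^{opt,\lambda}=n$. ∎

### Proof of Corollary 1.

Write $N=N^\lambda$.

**Proof of (i):** By Proposition 1(i), for large $\lambda$ every solution of (4) has $1-u\ge\phi(a)/2$, so it is an equilibrium by Lemma 2. The solutions lie in $[\lambda/N,\psi(2)]$. Since $\lambda/N\to a$ and $0\le E_N/N\le1/N$, every limit point of solutions as $\lambda\to\infty$ satisfies (5). Compactness gives the claim.

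**Proof of (ii):** Let $u^\star\in(0,1)$ maximize $G$. Then $G_N(u^\star)>a^\star\ge\lambda/N$. For large $\lambda$, both $G_N(0)=0$ and $G_N(1)=\psi(1/N)$ are less than $\lambda/N$. So (6) has a solution on each side of $u^\star$.

**Proof of (iii):** By (i), a solution would be an equilibrium. This contradicts Theorem 3 once $K/\lambda<\epsilon$. ∎
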